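# A short proof of the Bespalov–Drabant theorem on cross product bialgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bespalov and Drabant proved that, in any braided monoidal category, strong Hopf data correspond bijectively to strong cross product bialgebras. We give a short, self-contained proof without string diagrams. It consists of one explicit computation, four formal lemmas, and an eight-step argument that alternates these lemmas with duality. The proof uses strictly weaker hypotheses than the original. We also derive the universal characterization of these bialgebras.

## 1. Introduction

A Hopf datum consists of two objects $A,H$ of a braided category, equipped with weak actions, weak coactions, a cocycle and a dual cocycle, subject to twenty compatibility identities. It defines a product and a coproduct on $A\otimes H$.

The main theorem of Bespalov and Drabant [2, Theorem 4.4] says that, under eight further "strong" identities, $A\otimes H$ is a bialgebra, and that strong Hopf data correspond bijectively to strong cross product bialgebras. A characterization by injections and projections follows [2, Theorem 4.5]. The theorem unifies constructions of Radford [10], Majid [8], and Majid and Soibelman [9]. Numbers in references to [2] are those of the arXiv version, where $A,H$ are called $B_1,B_2$.

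**Previous work.** The proof in [2, §5] has twenty-one lemmas. It establishes associativity by direct diagram calculations. It then compares the two sides of the bialgebra law through four "dressing transformations". I know of no other proof of the general theorem.

Cases with one cocycle are studied in [1, 4, 11]. For the cocycle-free case, introduced in [3], Bulacu, Caenepeel and Torrecillas [7] give necessary and sufficient conditions using different lists of axioms.

**What is new.**

1. We give a much shorter proof of [2, Theorem 4.4], valid in every braided monoidal category. No result of [2] is assumed.
2. The strong identities form four dual pairs. We drop one pair altogether and weaken two others (Theorem 1). Section 8 gives a datum that satisfies our hypotheses and is not strong.
3. We give a complete short proof of [2, Theorem 4.5]. The original relies on a "tedious calculation" that is omitted there.

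**The idea.** Each of the twenty identities is a bialgebra law with its inputs restricted to $A$ or $H$ and its outputs projected to $A$ or $H$. Enlarging an *input* to $A\otimes H$ takes one line once enough associativity is known. Duality turns an enlarged input into an enlarged *output*, which in turn yields more associativity. We therefore prove associativity, coassociativity and the bialgebra law together.

Several ingredients come from [2]: the duality, the operation $\sharp$ below (called relativization there), and the observation that the twenty identities are components of the bialgebra laws. Checking multiplicativity factor by factor, once associativity is known, is suggested in [2, §5.3]; compare also [7]. The product is Brzeziński's crossed product [5], and the map $E$ of §4 plays the role of an entwining map [6].

## 2. Definitions and statement

### Conventions

We work in a strict braided monoidal category with unit object $I$ and braiding $\Psi$. The symbol $1$ denotes an identity morphism.

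An *element* $x\in X$ is a morphism $T\to X$, with $T$ arbitrary, and $f(x,y)$ means $f\circ(x\otimes y)$. In our identities between elements, each variable occurs once and in the same order on both sides. They are therefore identities between morphisms, with no hidden braidings. Since $1_{A\otimes H}=1_A\otimes1_H$, an identity in a variable of $A\otimes H$ may be tested on elements $a\otimes h$.

For $f:X_1\otimes\dots\otimes X_n\to X$ and $g:Y_1\otimes\dots\otimes Y_n\to Y$, the *legwise* operation
$$f\boxtimes g:(X_1\otimes Y_1)\otimes\dots\otimes(X_n\otimes Y_n)\to X\otimes Y$$
moves the $Y$'s to the right using $\Psi$ and then applies $f\otimes g$. For $n=2$ it is $(f\otimes g)(1\otimes\Psi\otimes1)$. Naturality of $\Psi$ gives
$$(f\boxtimes g)\big((f'\boxtimes g')\otimes1\big)=f(f'\otimes1)\boxtimes g(g'\otimes1),\tag{1}$$
and likewise in the second argument. So associativity identities for legwise operations can be checked one leg at a time.

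### Data

A *datum* consists of objects $A,H$, morphisms $\eta:I\to X$ and $\varepsilon:X\to I$ for $X=A,H$, and five operations and five co-operations:
$$\begin{array}{ll}
m_A:A\otimes A\to A, &\qquad \Delta_H:H\to H\otimes H,\\
m_H:H\otimes H\to H, &\qquad \Delta_A:A\to A\otimes A,\\
\mu_l:H\otimes A\to A, &\qquad \nu_r:H\to H\otimes A,\\
\mu_r:H\otimes A\to H, &\qquad \nu_l:A\to H\otimes A,\\
\sigma:H\otimes H\to A, &\qquad \rho:H\to A\otimes A.
\end{array}$$
We require $m_A$ to be associative and $\Delta_H$ coassociative, together with the following *normalizations*.

- We have $\varepsilon\eta=1_I$. Each operation $f$ satisfies $\varepsilon f=\varepsilon\otimes\varepsilon$, and each co-operation $g$ satisfies $g\eta=\eta\otimes\eta$.
- Each of $f(\eta\otimes1)$, $f(1\otimes\eta)$, $(\varepsilon\otimes1)g$, $(1\otimes\varepsilon)g$ is the identity if its source and target are the same letter, and is $\eta\varepsilon$ otherwise.

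Put $B=A\otimes H$ and abbreviate
$$\begin{aligned}
r&=m_H(\mu_r\otimes1):H\otimes B\to H, &\quad \lambda&=(1\otimes\nu_l)\Delta_A:A\to B\otimes A,\\
t&=m_A(1\otimes\mu_l):B\otimes A\to A, & \kappa&=(\nu_r\otimes1)\Delta_H:H\to H\otimes B.
\end{aligned}$$
Define
$$\begin{aligned}
\varphi&=(\mu_l\boxtimes\mu_r)(\Delta_H\otimes\Delta_A), &\quad \psi&=(m_H\boxtimes m_A)(\nu_l\otimes\nu_r),\\
\hat\sigma&=(\sigma\boxtimes r)(\Delta_H\otimes\kappa), & \hat\rho&=(t\boxtimes m_A)(\lambda\otimes\rho).
\end{aligned}\tag{2}$$
Here $\varphi,\psi$ are the maps $\varphi_{2,1},\varphi_{1,2}$ of [2]. Equip $B$ with $\eta=\eta_A\otimes\eta_H$, $\varepsilon=\varepsilon_A\otimes\varepsilon_H$, and
$$\begin{aligned}
m&=(m_A\otimes1)(m_A\otimes\hat\sigma)(1\otimes\varphi\otimes1),\\
\Delta&=(1\otimes\psi\otimes1)(\hat\rho\otimes\Delta_H)(1\otimes\Delta_H).
\end{aligned}\tag{3}$$
We also use $s=m_A(1\otimes\sigma)(\varphi\otimes1):H\otimes B\to A$, and the injections and projections
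$$i=1_A\otimes\eta_H,\qquad j=\eta_A\otimes1_H,\qquad p=1_A\otimes\varepsilon_H,\qquad q=\varepsilon_A\otimes1_H.$$

### Duality

Reversing all arrows and the order of tensor factors gives another braided category, with the same $\Psi$. A datum becomes a datum in that category on exchanging $A\leftrightarrow H$, $\eta\leftrightarrow\varepsilon$, and each operation with the co-operation listed beside it. This exchanges
$$r\leftrightarrow\lambda,\quad t\leftrightarrow\kappa,\quad\varphi\leftrightarrow\psi,\quad\hat\sigma\leftrightarrow\hat\rho,\quad m\leftrightarrow\Delta,\quad i\leftrightarrow q,\quad j\leftrightarrow p.$$
Consequently, if a statement holds for all data satisfying self-dual hypotheses, then so does its dual.

### Hopf data

A *Hopf datum* [2, Definition 4.1] is a datum satisfying the following identities and their duals. The last two rows are self-dual, so there are twenty identities. The last column is explained in §3.

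| | Name in [2] | Identity | Symbol |
|---|---|---|---|
| 1 | module | $\mu_r(\mu_r\otimes1)=\mu_r(1\otimes m_A)$ | $[HAA\vert H]$ |
| 2 | module–algebra | $t(\varphi\otimes1)=\mu_l(1\otimes m_A)$ | $[HAA\vert A]$ |
| 3 | module–algebra | $\mu_r(m_H\otimes1)=r(1\otimes\varphi)$ | $[HHA\vert H]$ |
| 4 | weak associativity of $\mu_l$ | $t(\hat\sigma\otimes1)=s(1\otimes\varphi)$ | $[HHA\vert A]$ |
| 5 | weak associativity of $m_H$ | $m_H(m_H\otimes1)=r(1\otimes\hat\sigma)$ | $[HHH\vert H]$ |
| 6 | cocycle | $m_A(1\otimes\sigma)(\hat\sigma\otimes1)=s(1\otimes\hat\sigma)$ | $[HHH\vert A]$ |
| 7 | algebra–coalgebra | $\Delta_Am_A=(t\boxtimes m_A)(\lambda\otimes\Delta_A)$ | $[AA\vert AA]$ |
| 8 | comodule–algebra | $\nu_lm_A=(r\boxtimes m_A)(\nu_l\otimes\lambda)$ | $[AA\vert HA]$ |
| 9 | comodule–algebra | $\psi\hat\sigma=(r\boxtimes pm)(\kappa\otimes\Delta j)$ | $[HH\vert HA]$ |
| 10 | module–comodule | $\psi\varphi=(r\boxtimes t)(\kappa\otimes\lambda)$ | $[HA\vert HA]$ |
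| 11 | cycle–cocycle | $\hat\rho\hat\sigma=(pm\boxtimes pm)(\Delta j\otimes\Delta j)$ | $[HH\vert AA]$ |

### The strong conditions

For $f:T\to X\otimes A$, let the last output of $f$ act on $H$:
$$f^\sharp=(1\otimes\mu_r)(\Psi_{H,X}\otimes1)(1_H\otimes f):\ H\otimes T\to X\otimes H.$$
A datum is *strong* [2, Definitions 3.8 and 4.3] if it satisfies the following four conditions and their duals.

- **(S1)** $\nu_l^\sharp=\eta_H\otimes\mu_r$.
- **(S2)** $(1\otimes\mu_r)(\Psi\otimes\mu_l)(1\otimes\Psi\otimes1)(1_H\otimes1_H\otimes\rho)=\eta_A\otimes1_H\otimes\varepsilon_H\otimes\varepsilon_H$.
- **(S3)** $(\sigma\otimes1)(1\otimes\nu_l)=\eta_A\varepsilon_H\otimes1_A$.
- **(S4)** The morphism
$$(1\otimes\mu_r\otimes1\otimes1)(\Psi\otimes\gamma\otimes1)(1\otimes\Psi\otimes1\otimes1)\big(1_H\otimes1_A\otimes(\Delta_A\otimes1)\rho\big)$$
is the same for $\gamma=(\mu_l\otimes1)(1\otimes\Psi)(\nu_l\otimes1)$ as for $\gamma=\Psi_{A,A}$.

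We never use (S4). Inserting $\eta_H$ in the middle input of (S2) gives
$$\rho^\sharp=\eta_A\otimes1_H\otimes\varepsilon_H.\tag{S2°}$$
Call a datum *tame* if it satisfies (S1), (S2°) and their duals.

The *projection relations* of [2, (3.7)] are
$$(s\otimes1)(1_H\otimes\lambda)=(\mu_l\otimes1)(1_H\otimes\Delta_A)\tag{P}$$
and its dual. Condition (S3) reduces the left side of (P) to $(p\varphi\otimes1)(1\otimes\Delta_A)$, and $p\varphi=\mu_l$ by the normalizations. Thus **a strong datum is tame and satisfies the projection relations.**

A *strong cross product bialgebra* is a strong datum satisfying the projection relations for which (3) makes $B$ a bialgebra. As in [2], the datum is part of the structure. The remark in §3 compares this wording with that of [2].

**Theorem 1.** *Suppose a datum is tame and satisfies the projection relations. Then $(B,m,\eta,\Delta,\varepsilon)$ is a bialgebra if and only if the datum is a Hopf datum.*

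Restricting to strong data gives the main theorem of [2].

**Corollary 2** ([2, Theorem 4.4]). *A strong Hopf datum makes $A\otimes H$ a strong cross product bialgebra. This is a bijection between strong Hopf data and strong cross product bialgebras.*

## 3. The axioms as components of the bialgebra laws

Regard elements $a,b\in A$ and $h,k\in H$ as elements of $B$ through $i$ and $j$. Unless otherwise stated, $x,y,z\in B$. Write $xy=m(x,y)$, and multiply elements $\xi,\zeta\in B\otimes B$ by $m\boxtimes m$.

For any datum, the normalizations give
$$\begin{gathered}
\varphi(\eta,a)=a\otimes\eta,\qquad\varphi(h,\eta)=\hat\sigma(h,\eta)=\hat\sigma(\eta,h)=\eta\otimes h,\\
p\varphi=\mu_l,\qquad q\varphi=\mu_r,\qquad p\hat\sigma=\sigma,\qquad q\hat\sigma=m_H.
\end{gathered}\tag{4}$$
Substitute these in (3) and use associativity of $m_A$. We find that $\eta$ is a unit, that $\varepsilon$ is multiplicative, and that
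$$ah=a\otimes h,\quad ha=\varphi(h,a),\quad hk=\hat\sigma(h,k),\quad a(b\otimes h)=m_A(a,b)\otimes h,\tag{F1}$$
$$(ax)y=a(xy),\qquad (xa)h=x(ah),\tag{F2}$$
$$\begin{gathered}
q(xy)=r(qx,y),\qquad p(xa)=t(x,a),\\
p(hx)=s(h,x),\qquad p(xh)=m_A(1\otimes\sigma)(x\otimes h).
\end{gathered}\tag{F3}$$
Dually, $\varepsilon$ is a counit, $\Delta\eta=\eta\otimes\eta$, and
$$\begin{gathered}
(p\otimes q)\Delta=1,\qquad(q\otimes p)\Delta=\psi,\qquad(p\otimes p)\Delta=\hat\rho,\\
\delta:=(1\otimes q)\Delta=1_A\otimes\Delta_H,\qquad\Delta i=(1\otimes i)\lambda,\qquad(q\otimes1)\Delta j=\kappa.
\end{gathered}\tag{F4}$$
In particular, $\Delta(a)$ lies in $B\otimes A$. The only bialgebra axioms left to consider are associativity, coassociativity and multiplicativity of $\Delta$.

Let $U,V,X,Y,Z$ range over the letters $A,H,B$. Put $\pi_A=p$, $\pi_H=q$, $\pi_B=1$. Write $x\equiv_Uy$ if $\pi_Ux=\pi_Uy$, and write $\xi\equiv_{UV}\zeta$ if $(\pi_U\otimes\pi_V)\xi=(\pi_U\otimes\pi_V)\zeta$. Introduce the statements
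$$\begin{aligned}
[XYZ|U]&:\quad (xy)z\equiv_Ux(yz) &&\text{for }x\in X,\ y\in Y,\ z\in Z,\\
[XY|UV]&:\quad \Delta(xy)\equiv_{UV}\Delta(x)\Delta(y) &&\text{for }x\in X,\ y\in Y.
\end{aligned}$$
**To dualize $[XY|UV]$, read it backwards and exchange $A$ with $H$.** For example, the duals of rows 7, 8, 9 are $[HH|HH]$, $[HA|HH]$, $[HA|AA]$.

Set $\bar H=H$ and $\bar A=\bar B=B$. Then $\equiv_{\bar U}$ implies $\equiv_U$, and (F1) and (F3) give
$$x\equiv_Uy\ \Rightarrow\ ax\equiv_Uay,\qquad\qquad x\equiv_{\bar U}y\ \Rightarrow\ xz\equiv_{\bar U}yz.\tag{C}$$
For the same reason, $\equiv_{\bar UB}$ is preserved by right multiplication in $B\otimes B$. We refer to this as (C) too.

**Lemma 3.** *Given (P), each identity in the table is equivalent to the symbol beside it.*

*Proof.* For rows 1–6, evaluate the two sides of the symbol using (4), (F1) and (F3). For instance, $p((hk)a)=t(\hat\sigma(h,k),a)$ and $p(h(ka))=s(h,\varphi(k,a))$.

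For rows 7–11, the right side of $[XY|UV]$ is $(\pi_Um\boxtimes\pi_Vm)(\Delta x,\Delta y)$. Substituting (F1), (F3) and (F4) gives rows 8–11 exactly. It gives row 7 with $(pm\boxtimes m_A)(\lambda\otimes\lambda)$ on the right.

To reconcile the two forms of row 7, multiply (P) on the left by $A$ to get $(pm\otimes1)(1_B\otimes\lambda)=(t\otimes1)(1_B\otimes\Delta_A)$. This suffices, because by naturality
$$(f\boxtimes m_A)(1_{B\otimes A}\otimes g)=(1\otimes m_A)(\Psi\otimes1)\big(1_A\otimes(f\otimes1)(1_B\otimes g)\big)(\Psi_{A,B}^{-1}\otimes1)$$
depends only on $(f\otimes1)(1_B\otimes g)$. ∎

Lemma 3 and its dual prove the "only if" part of Theorem 1.

**In §§4–6 we assume a tame Hopf datum satisfying the projection relations.** These hypotheses are self-dual. They give at once
$$[BYZ|U]\quad\text{and}\quad[AA|UB]\qquad\text{for all }Y,Z,U\in\{A,H\}.\tag{5}$$
Indeed, $[HYZ|U]$ holds by rows 1–6 and (F2), and left multiplication by $A$ extends it to $[BYZ|U]$ by (F2) and (C). The second statement follows from rows 7 and 8, since $\Delta(ab)$ and $\Delta(a)\Delta(b)$ both lie in $B\otimes A$.

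## 4. The computation

For $f:T\to X\otimes B$, define $f^\sharp$ as before, with $r$ in place of $\mu_r$. Put
$$E=\Delta^\sharp:H\otimes B\to B\otimes H,\qquad E_A=\Delta_A^\sharp,\qquad E_H=\kappa^\sharp.$$
In this notation, (2) and (F3) give
$$\varphi=(\mu_l\otimes1)(1\otimes E_A)(\Delta_H\otimes1),\qquad\hat\sigma=(\sigma\otimes1)(1\otimes E_H)(\Delta_H\otimes1),\tag{6}$$
$$(1\otimes q)\big(\Delta(x)\Delta(y)\big)=(m\otimes1)(1\otimes E)(\delta x\otimes y).\tag{7}$$
By row 1, acting by a product is acting twice. With naturality of $\Psi$, this says that for any $w$,
$$\big((w\boxtimes m_A)(f\otimes g)\big)^\sharp=(w\otimes1)(1\otimes g^\sharp)(f^\sharp\otimes1).\tag{8}$$

The next lemma uses only row 1, (S1) and (S2°). It is the only place where tameness enters the proof of Theorem 1.

**Lemma 4.** *We have $E=(1\otimes E_H)(E_A\otimes1)$. In particular, if $Z\in\{A,H\}$ and $z\in Z$, then $E(h,z)=E_Z(h,z)$ lies in $Z\otimes H$.*

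*Proof.* Apply (8) to the definitions of $\psi$ and $\hat\rho$, and use (S1) and (S2°) respectively:
$$\begin{aligned}
\psi^\sharp&=(m_H\otimes1)(1\otimes\nu_r^\sharp)(\nu_l^\sharp\otimes1)=\nu_r^\sharp(\mu_r\otimes1),\\
\hat\rho^\sharp&=(t\otimes1)(1\otimes\rho^\sharp)(\lambda^\sharp\otimes1)=\big((p\otimes1)\lambda\big)^\sharp\otimes\varepsilon_H=E_A\otimes\varepsilon_H.
\end{aligned}$$
Hence $D=(1\otimes\psi)(\hat\rho\otimes1)(1\otimes\Delta_H):B\to B\otimes A$ satisfies
$$D^\sharp=(1\otimes\nu_r^\sharp)(\hat\rho^\sharp\otimes1)(1\otimes1\otimes\Delta_H)=(1\otimes\nu_r^\sharp)(E_A\otimes1).$$
Coassociativity of $\Delta_H$ gives $\Delta=(D\otimes1)(1\otimes\Delta_H)$. Since $r=m_H(\mu_r\otimes1)$, we have
$$E=(1_B\otimes m_H)(D^\sharp\otimes1)(1\otimes1\otimes\Delta_H),\qquad E_H=(1\otimes m_H)(\nu_r^\sharp\otimes1)(1\otimes\Delta_H).$$
Substituting the formula for $D^\sharp$ proves the first claim. The second follows because $E_A(h,\eta)=\eta_A\otimes h$ and $E_H(h,\eta)=\eta_H\otimes h$. ∎

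Put
$$x\star y=(p\otimes q)\big(\Delta(x)\Delta(y)\big)=(pm\otimes1)(1\otimes E)(\delta x\otimes y).$$
Since $(p\otimes q)\Delta=1$, the statement $[XY|AH]$ says that $xy=x\star y$ for $x\in X$, $y\in Y$.

**Corollary 5.**

(a) *$[BZ|AH]$ and $[AH|ZB]$ hold for $Z\in\{A,H\}$.*

(b) *For all $U,V$, if $\xi\equiv_{UV}\zeta$ then $\Delta(a)\xi\equiv_{UV}\Delta(a)\zeta$.*

*Proof.* (a) Lemma 4 and (6) give $(ah)\star b=a\,\varphi(h,b)=(ah)b$ and $(ah)\star k=a\,\hat\sigma(h,k)=(ah)k$. This proves $[BA|AH]$ and $[BH|AH]$. The other two statements are their duals.

(b) The dual of $E$ is $F=(m\otimes1)(1\otimes\Psi)(\lambda\otimes1):A\otimes B\to B\otimes A$. By (F4),
$$\Delta(a)\xi=\big(1\otimes m(i\otimes1)\big)(F\otimes1)(a\otimes\xi).$$
The dual of Lemma 4 says that $(\pi_U\otimes1)F$ factors through $1\otimes\pi_U$; for $U=B$ this is trivial. By (F1), $\pi_Vm(i\otimes1)$ factors through $1\otimes\pi_V$. So $(\pi_U\otimes\pi_V)(\Delta(a)\xi)$ depends on $\xi$ only through $(\pi_U\otimes\pi_V)\xi$. ∎

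## 5. Four formal lemmas

We use (F2) without comment.

**Lemma 6.** *Assume $[BAA|\bar U]$. Then:*

(i) *$[BAB|\bar U]$ holds.*

(ii) *$[BHZ|U]$ implies $[BBZ|U]$.*

(iii) *$[BHA|\bar U]$ and $[BHH|U]$ imply $[BBB|U]$.*

*Proof.* For (i), use (C):
$$(xa)(bh)=((xa)b)h\equiv_{\bar U}(x(ab))h=x((ab)h)=x(a(bh)).$$
For (ii), use the hypothesis and then (i):
$$(x(ah))z=((xa)h)z\equiv_U(xa)(hz)\equiv_Ux(a(hz))=x((ah)z).$$
For (iii), part (ii) applied to $\bar U$ and to $U$ gives $[BBA|\bar U]$ and $[BBH|U]$. Then, by (C),
$$(xy)(ah)=((xy)a)h\equiv_{\bar U}(x(ya))h\equiv_Ux((ya)h)=x(y(ah)).\qquad∎$$

Taking $U=H$ and using (5), we obtain
$$[BBB|H].\tag{9}$$
So $r$ is an associative action of $B$ on $H$. Therefore (8) also holds with $B,m$ in place of $A,m_A$.

**Lemma 7.** *Let $Y,Z\in\{A,H\}$. Assume $[BY|BH]$, and if $Y=H$ assume also $[HZ|BB]$. Then*
$$(xy)z=x\star(yz)\qquad\text{for }x\in B,\ y\in Y,\ z\in Z.$$

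*Proof.* Put $E_2=(1\otimes E)(E\otimes1)$. By Lemma 4, $E_2(h,y,z)$ lies in $Y\otimes Z\otimes H$. We claim that
$$E(h,yz)=(m\otimes1)E_2(h,y,z).\tag{10}$$
By (8) for $B$, the claim says that $\big(\Delta(yz)\big)^\sharp=\big(\Delta(y)\Delta(z)\big)^\sharp$. There are three cases.

- If $Y=H$, it follows from $[HZ|BB]$.
- If $Y=Z=A$, both sides of (10) lie in $A\otimes H$, and they agree after $p\otimes1$ by $[AA|AB]$ from (5).
- If $Y=A$ and $Z=H$, it is the formula of Lemma 4.

Now $\omega=(1\otimes E_2)(\delta x\otimes y\otimes z)$ lies in $B\otimes Y\otimes Z\otimes H$, and
$$(xy)z=(xy)\star z=\big(pm(m\otimes1)\otimes1\big)\omega=\big(pm(1\otimes m)\otimes1\big)\omega=x\star(yz).$$
The first equality is Corollary 5(a). The second computes $\delta(xy)$ by $[BY|BH]$ and (7). The third is $[BYZ|A]$ from (5), and the fourth is (10). ∎

**Lemma 8.** *$[AH|UB]$, $[AA|\bar UB]$ and $[BBU|U]$ imply $[AB|UB]$.*

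*Proof.* Regard $\xi=(\pi_U\otimes1)\Delta(h)\in U\otimes B$ as an element of $B\otimes B$, so that $\xi\equiv_{UB}\Delta(h)$. Writing $\equiv$ for $\equiv_{UB}$, we have
$$\begin{aligned}
\Delta(a(bh))=\Delta((ab)h)&\equiv\Delta(ab)\,\xi&&\text{by }[AH|UB]\text{ and Corollary 5(b)},\\
&\equiv(\Delta(a)\Delta(b))\,\xi&&\text{by }[AA|\bar UB]\text{ and (C)},\\
&\equiv\Delta(a)(\Delta(b)\,\xi)&&\text{by }[BBU|U]\text{ and (F2), legwise},\\
&\equiv\Delta(a)\Delta(bh)&&\text{by }[AH|UB]\text{ and Corollary 5(b)}.\qquad∎
\end{aligned}$$

**Lemma 9.** *Assume $[AH|BB]$, $[BAB|B]$, $[AB|UB]$ and $[BBB|U]$. Then, for all $V,Z$:*

(i) *$[HZ|UV]$ implies $[BZ|UV]$.*

(ii) *$[HA|\bar UB]$ and $[HH|UV]$ imply $[BB|UV]$.*

*Proof.* Write $\equiv$ for $\equiv_{UV}$. A triple product in $B\otimes B$ whose first or middle factor is $\Delta(a)$ can be reassociated modulo $\equiv$. Indeed, $\Delta(a)$ lies in $B\otimes A$, so by (1) we may use $[BBB|U]$ in the first leg, and (F2) or $[BAB|B]$ in the second.

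(i) We have
$$\Delta((ah)z)\equiv\Delta(a)\Delta(hz)\equiv\Delta(a)\big(\Delta(h)\Delta(z)\big)\equiv\big(\Delta(a)\Delta(h)\big)\Delta(z)=\Delta(ah)\Delta(z).$$
The steps use, in order, $[AB|UB]$, then $[HZ|UV]$ with Corollary 5(b), then reassociation, then $[AH|BB]$.

(ii) Part (i) gives $[BH|UV]$. Hence
$$\Delta(h(ak))\equiv\Delta(ha)\Delta(k)\equiv\big(\Delta(h)\Delta(a)\big)\Delta(k)\equiv\Delta(h)\big(\Delta(a)\Delta(k)\big)=\Delta(h)\Delta(ak).$$
The steps use $[BH|UV]$, then $[HA|\bar UB]$ with (C), then reassociation, then $[AH|BB]$. This proves $[HB|UV]$, and (i) with $Z=B$ gives $[BB|UV]$. ∎

## 6. Proof of Theorem 1

We start with the axioms, (5), (9) and Corollary 5(a). We apply the lemmas with $U=H$, then $U=A$, then $U=B$. Each conclusion holds for all data satisfying our self-dual hypotheses, so its dual may be used at once.

**First round: $U=H$.**

1. Lemma 8 applies by Corollary 5(a), (5) and (9). It gives $[AB|HB]$, and dually $[BA|BH]$.

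2. Lemma 7 now applies with $Y=A$. For $Z=H$ it gives $x(ah)=(xa)h=x\star(ah)$. This is $[BB|AH]$, and dually we get $[AH|BB]$. Thus $\star$ is the product of $B$, and *from now on the conclusion of Lemma 7 reads $[BYZ|B]$.* For $Z=A$ we obtain $[BAA|B]$. So Lemma 6 is available for every $U$, and its part (i) gives $[BAB|B]$.

3. Lemma 9 now applies with $U=H$. Part (i) turns the axiom $[HA|HA]$ into $[BA|HA]$, whose dual is $[HA|HB]$. Part (ii) then turns the axioms $[HH|HH]$ and $[HH|HA]$ into $[BB|HH]$ and $[BB|HA]$. Their duals are $[AA|BB]$ and $[HA|BB]$.

**Second round: $U=A$.**

4. Lemma 6(ii) and (5) give $[BBA|A]$. With $[AH|BB]$ and $[AA|BB]$, Lemma 8 gives $[AB|AB]$, and dually $[BH|BH]$.

5. With $[HA|BB]$, Lemma 7 gives $[BHA|B]$. Lemma 6(iii) and (5) then give $[BBB|A]$.

6. With $[HA|BB]$, Lemma 9(ii) turns the axiom $[HH|AA]$ into $[BB|AA]$. Its dual is $[HH|BB]$.

**Third round: $U=B$.**

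7. With $[BH|BH]$ and $[HH|BB]$, Lemma 7 gives $[BHH|B]$. Lemma 6(iii) gives $[BBB|B]$. So $m$ is associative, and dually $\Delta$ is coassociative.

8. Lemma 8 gives $[AB|BB]$. With $[HA|BB]$ and $[HH|BB]$, Lemma 9(ii) gives $[BB|BB]$. So $\Delta$ is multiplicative.

The unit and counit axioms were checked in §3. This proves Theorem 1 and Corollary 2. ∎

**Remark (the definition in [2]).** Definition 3.5 of [2] does not list the normalizations of $\sigma$, the identity $\varepsilon m_A=\varepsilon\otimes\varepsilon$, or their duals. It requires instead that the bialgebra $B$ satisfy $m(j\otimes i)=\varphi$ and the dual identity.

The two versions are equivalent, by the formulas of §3. Ours implies theirs by (F1) and (F4). Conversely, in their version the unit laws of $B$ give $\varphi(\eta,a)=a\otimes\eta$ and $\varphi(h,\eta)=\eta\otimes h$. Then (3) gives $m(j\otimes j)=\hat\sigma$ and $m(i\otimes i)=im_A$, while the listed normalizations give $p\hat\sigma=\sigma$. The unlisted normalizations now follow from the unit laws, multiplicativity of $\varepsilon$, and duality.

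## 7. The universal characterization

Let $(B',m',\eta',\Delta',\varepsilon')$ be any bialgebra. A *factorization* of $B'$ consists of an algebra $A$, a coalgebra $H$, and morphisms
$$A\xrightarrow{\ i\ }B'\xrightarrow{\ p\ }A,\qquad H\xrightarrow{\ j\ }B'\xrightarrow{\ q\ }H,$$
such that:

- $pi=1$ and $qj=1$;
- $i$ is an algebra morphism and $q$ is a coalgebra morphism;
- $\Lambda=m'(i\otimes j)$ and $(p\otimes q)\Delta'$ are mutually inverse.

Put $\eta_H=q\eta'$ and $\varepsilon_A=\varepsilon'i$. Define the five operations and five co-operations by composing $m'$ and $\Delta'$ with the appropriate injections and projections. For example, $\sigma=pm'(j\otimes j)$ and $\nu_l=(q\otimes p)\Delta'i$.

**Proposition 10.** *These morphisms form a datum. If it is tame, then $\Lambda$ identifies the structure (3) on $A\otimes H$ with the bialgebra structure of $B'$.*

*Proof.* Applying $\Lambda(p\otimes q)\Delta'=1$ to $\eta'$ gives $j\eta_H=\eta'$. Dually, $\varepsilon_Ap=\varepsilon'$. So if we identify $B'$ with $A\otimes H$ by $\Lambda$, the maps $i,j,p,q,\eta',\varepsilon'$ become those of §2. The normalizations then follow from the unit and counit axioms of $B'$.

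By associativity, $m'(i\otimes1)=m_A\otimes1$, and $m'$ has the form (3) with
$$\varphi'=m'(j\otimes i),\qquad\hat\sigma'=m'(j\otimes j).$$
It follows that $qm'=qm'(jq\otimes1)$. Hence $\mu_r$ satisfies row 1, and $qm'=r(q\otimes1)$. In particular Lemma 4 applies to the datum.

Dually, $(1\otimes q)\Delta'=\delta$, and $\Delta'$ has the form (3) with $\psi'=(q\otimes p)\Delta'$ and $\hat\rho'=(p\otimes p)\Delta'$. Since $\Delta'$ is multiplicative, we get, as in (7),
$$m'=(p\otimes q)\Delta'm'=(pm'\otimes1)\big(1\otimes(\Delta')^\sharp\big)(\delta\otimes1).\tag{11}$$

By definition $\psi'i=\nu_l$ and $\hat\rho'i=\Delta_A$, so $\Delta'i=(1\otimes i)\lambda=\Delta i$. Lemma 4 gives $(\Delta')^\sharp(h,a)=E_A(h,a)$. Then (11) and (6) give $\varphi'=\varphi$. Dually, $\psi'=\psi$.

Since also $\hat\rho'j=\rho=\hat\rho j$, we get $\Delta'j=\Delta j$. Lemma 4 gives $(\Delta')^\sharp(h,k)=E_H(h,k)$. Then (11) and (6) give $\hat\sigma'=\hat\sigma$. Dually, $\hat\rho'=\hat\rho$. Therefore $m'=m$ and $\Delta'=\Delta$. ∎

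**Theorem 11** ([2, Theorem 4.5]). *Suppose idempotents split. For a bialgebra $B'$, the following are equivalent.*

1. *$B'$ is isomorphic to the bialgebra of a strong Hopf datum.*
2. *$B'$ has a factorization whose datum is strong.*
3. *There are idempotents $\Pi_1,\Pi_2$ of $B'$ satisfying*
$$\begin{gathered}
m'(\Pi_1\otimes\Pi_1)=\Pi_1m'(\Pi_1\otimes\Pi_1),\qquad\Pi_1\eta'=\eta',\\
(\Pi_2\otimes\Pi_2)\Delta'=(\Pi_2\otimes\Pi_2)\Delta'\Pi_2,\qquad\varepsilon'\Pi_2=\varepsilon',\\
m'(\Pi_1\otimes\Pi_2)\Delta'=1,\qquad(\Pi_1\otimes\Pi_2)\Delta'm'(\Pi_1\otimes\Pi_2)=\Pi_1\otimes\Pi_2,
\end{gathered}$$
*such that the datum obtained by splitting $\Pi_1=ip$ and $\Pi_2=jq$ is strong.*

In [2], strongness in (2) and (3) is transcribed in terms of $\Pi_1,\Pi_2$ as formula (3.22). In the fourth relation there, $\mathrm m_B\circ(\mathrm{id}\otimes\Pi_2)$ must be read as $\mathrm m_B\circ(\mathrm{id}\otimes\Pi_1)$ to agree with (S4).

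*Proof.* For (1)⇒(2), formulas (4), (F1) and their duals show that the maps $i,j,p,q$ of §2 form a factorization whose datum is the given one.

For (2)⇒(1), Proposition 10 identifies $B'$ with the structure (3). The datum is then a Hopf datum by Theorem 1.

For (2)⇔(3), write $\Pi_1=ip$ and $\Pi_2=jq$ with $pi=1$ and $qj=1$. The first displayed line says that $A$ has an algebra structure for which $i$ is an algebra morphism. The second is the dual statement for $H$ and $q$. The third says that $m'(i\otimes j)$ and $(p\otimes q)\Delta'$ are mutually inverse. ∎

## 8. The hypotheses are strictly weaker

We work with rational vector spaces. In this section $1$ denotes a unit element.

Let $\Gamma=\langle n,c\rangle\cong(\mathbb Z/2)^2$. Let $M=\{1,e,e',o\}$ be the monoid in which the product of any two non-identity elements is $o$. Define two actions:

- $\Gamma$ acts on $M$ on the right by $\triangleleft$, with $n$ acting trivially and $c$ acting as the transposition of $e$ and $e'$.
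- $M$ acts on $\Gamma$ on the left by $1\triangleright a=a$ and $h\triangleright a=\theta(a)$ for $h\ne1$, where $\theta$ is the idempotent endomorphism with $\theta(n)=\theta(c)=c$.

These actions fix the identity elements. Separating the cases $h=1$ and $k=1$, one checks that
$$h\triangleright ab=(h\triangleright a)\big((h\triangleleft a)\triangleright b\big),\qquad hk\triangleleft a=\big(h\triangleleft(k\triangleright a)\big)(k\triangleleft a).$$
So $G=\Gamma\times M$ is a monoid under $(a,h)(b,k)=\big(a(h\triangleright b),(h\triangleleft b)k\big)$.

Take $B'=\mathbb Q[G]$, $A=\mathbb Q[\Gamma]$ and $H=\mathbb Q[M]$. Put $u_1=1$, and for $h\neq1$ put $u_h=2-n$, which has inverse $(2+n)/3$. Then
$$i(a)=a,\qquad j(h)=u_hh,\qquad p(ah)=au_h^{-1},\qquad q(ah)=h\qquad(a\in\Gamma,\ h\in M)$$
is a factorization. Its datum has $\nu_l(a)=1\otimes a$ and $\mu_r(h,a)=h\triangleleft a$. For $h\neq1$ it has $\mu_l(h,a)=\theta(a)$ and
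$$\rho(h)=\Delta'(u_h)(u_h^{-1}\otimes u_h^{-1})=1\otimes1-\tfrac29(1-n)\otimes(1-n).$$

Since $\nu_l$ is trivial and $1-n$ acts as zero on $H$, conditions (S1), (S2°), (S3) and their duals hold. By Proposition 10 and Theorem 1, this is a tame Hopf datum satisfying the projection relations. However, the left side of (S2) sends $e\otimes e\otimes e$ to
$$1\otimes e-\tfrac29(1-n)\otimes(e-e')\ \neq\ 1\otimes e.$$
So the datum is not strong.
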